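\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbf{R}}
\newcommand{\J}{\mathbf{J}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title[The 3D reflection equation from a mirror involution]
{The 3D reflection equation from a mirror involution:\\ a short proof of the boundarization theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}{\bf Abstract}\end{center}
Yoneyama proved that an involutive, symmetric and boundarizable tetrahedron map gives a set-theoretical solution to the 3D reflection equation.
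We give a short proof of this theorem.
Once the variables are doubled, the left side of the equation becomes the restriction of a conjugate of the permutation that exchanges each variable with its mirror image.
It is therefore an involution, which is what the equation asserts.
We also show that every tetrahedron map is boundarizable, so this hypothesis can be deleted.

\tableofcontents

\section{Introduction}\label{sec 1}

Integrability in three dimensions is expressed by Zamolodchikov's tetrahedron equation \cite{Zam80} in the bulk, and by the 3D reflection equation of Isaev and Kulish \cite{IK97} at a boundary.
Solutions to the second equation have come from quantized coordinate rings \cite{KO12}, quantum superalgebras \cite{Yon20} and quantum cluster algebras \cite{IKT24,IK25}.
For maps between sets there is a general construction, due to Yoneyama \cite{Yon21}.
From a tetrahedron map $\R:X^3\to X^3$ satisfying a condition called \textit{boundarizability}, he defines a map $\J:X^4\to X^4$.
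His main theorem \cite[Theorem 2.13]{Yon21} states that $(\R,\J)$ solves the 3D reflection equation whenever $\R$ is also involutive and symmetric.
He gives a further account in \cite{Yon22}.

The proof in \cite{Yon21} rests on an identity between two products of twenty copies of $\R$ on $X^{15}$.
One product is turned into the other by a chain of 26 equalities, which uses the tetrahedron equation fourteen times.
The identity is then cut in half along a mirror.

In this paper, we let the mirror do part of the calculation.
Let $P$ be the permutation that exchanges each variable with its mirror image.
We show that the product $W$ of the twenty maps satisfies
\begin{align*}
WP=UPU^{-1}
\end{align*}
for an explicit map $U$.
This takes six uses of the tetrahedron equation, in five lines of reordering and one pass through a $3\times3$ array.
Since $P$ is an involution, so is $WP$.
On the fixed points of $P$, the map $WP$ is the left side of the 3D reflection equation, and the right side is its inverse.
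The theorem follows.
A smaller mirror shows that boundarizability is a consequence of the tetrahedron equation, so our statement has one hypothesis fewer.

We take from \cite{Yon21} the definition of $\J$, the doubling of the variables and the product $W$.
Our six instances of the tetrahedron equation are among the fourteen used there.
The doubling method goes back to work in two dimensions \cite{CZ14,KO19}, and the definition of $\J$ goes back to the folding of $A_3$ onto $B_2$ \cite{Lus92,BZ01}.
Passing one map through a row of others is the familiar train argument.
Our choice of $U$ was guided by the lexicographic order in the higher Bruhat orders of Manin and Schechtman \cite{MS89}, whose mirror-symmetric versions are studied in \cite{DKK21}.
What we add is the conjugation formula and the removal of the hypothesis.
The proof uses no result from any of these papers.

Sections \ref{sec 21}--\ref{sec 24} fix the definitions and show that boundarizability is automatic.
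Section \ref{sec 25} contains the conjugation formula and the theorem.
Section \ref{sec 3} gives examples, including the inhomogeneous case.

\section{Boundarization of tetrahedron maps}\label{sec 2}

\subsection{Notation}\label{sec 21}

Let $X$ be any set and $\R:X^3\to X^3$ a map.
On a product of labeled copies of $X$, the map $\R_{ijk}$ replaces $(x_i,x_j,x_k)$ by $\R(x_i,x_j,x_k)$ and leaves the other components alone.
We use the same convention for maps on $X^4$ and $X^6$, and write $P_{ij}$ for the exchange of $x_i$ and $x_j$.
Maps with no index in common commute.
Conjugation by a permutation of the components permutes the indices.

\subsection{Tetrahedron equation}\label{sec 22}

\begin{definition}
A map $\R:X^3\to X^3$ is a \textit{tetrahedron map} if
\begin{align}
\R_{bde}\R_{ace}\R_{abf}\R_{cdf}=\R_{cdf}\R_{abf}\R_{ace}\R_{bde}
\label{te}
\end{align}
for distinct labels $a,\dots,f$.
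The common value is denoted by $\T_{abcdef}$, and $\T=\T_{123456}$ is the \textit{tetrahedral composite} of $\R$.
The map $\R$ is \textit{involutive} if $\R^2=\id$, and \textit{symmetric} if $\R_{ijk}=\R_{kji}$.
\end{definition}

Suppose that $\R$ is involutive and symmetric.
Multiply \eqref{te} by $\R_{ace}\R_{bde}$ on the left and by $\R_{bde}\R_{ace}$ on the right, and then use $\R_{bde}=\R_{edb}$ and $\R_{ace}=\R_{eca}$.
This gives the customary form of the tetrahedron equation:
\begin{align}
\R_{abf}\,(\R_{cdf}\R_{edb}\R_{eca})=(\R_{eca}\R_{edb}\R_{cdf})\,\R_{abf}.
\label{te2}
\end{align}

\subsection{3D reflection equation}\label{sec 23}

\begin{definition}
A tetrahedron map $\R$ and a map $\J:X^4\to X^4$ satisfy the \textit{3D reflection equation} if, on $X^9$,
\begin{align}
\R_{489}\J_{3579}\R_{269}\R_{258}\J_{1678}\J_{1234}\R_{456}
=
\R_{456}\J_{1234}\J_{1678}\R_{258}\R_{269}\J_{3579}\R_{489}.
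\label{re}
\end{align}
\end{definition}

We write $L$ for the left side of \eqref{re}.
The right side has the same factors in the opposite order.
Hence, if $\R$ and $\J$ are involutions, \eqref{re} is equivalent to $L^2=\id$.

\subsection{Boundarizability is automatic}\label{sec 24}

\begin{definition}
Let $\phi(x_1,x_2,x_3,x_4)=(x_1,x_2,x_2,x_3,x_4,x_4)$, and let $Y\subset X^6$ be the image of $\phi$.
A tetrahedron map $\R$ is \textit{boundarizable} if $\T(Y)\subset Y$.
Its \textit{boundarization} is then the unique map $\J:X^4\to X^4$ with
\begin{align}
\T\phi=\phi\J.
\label{bd}
\end{align}
\end{definition}

\begin{proposition}\label{auto}
Every tetrahedron map $\R$ is boundarizable.
If $\R$ is involutive, then $\J^2=\id$.
\end{proposition}

\begin{proof}
Conjugation by $P_{23}P_{56}$ turns $\T=\R_{245}\R_{135}\R_{126}\R_{346}$ into $\R_{346}\R_{126}\R_{135}\R_{245}$, which is again $\T$ by \eqref{te}.
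Thus $\T$ commutes with $P_{23}P_{56}$ and preserves its fixed point set, which is $Y$.
If $\R^2=\id$, the two sides of \eqref{te} are inverse to each other.
Then $\phi\J^2=\T^2\phi=\phi$, and $\phi$ is injective.
\end{proof}

\subsection{Conjugation to the mirror}\label{sec 25}

In this subsection, $\R$ is an involutive and symmetric tetrahedron map.
We label the components of $X^{15}$ by $1,\dots,9$ and $\bar2,\bar4,\bar5,\bar6,\bar8,\bar9$.
The \textit{mirror} is the involution
\begin{align*}
P=P_{2\bar2}P_{4\bar4}P_{5\bar5}P_{6\bar6}P_{8\bar8}P_{9\bar9},
\end{align*}
and we put $\bar F=PFP$ for any map $F$ on $X^{15}$.
Doubling each of the seven factors of $L$, we define
\begin{align}
W=(\R_{4\bar8\bar9}^{\vphantom{1}}\!\!\phantom{)}\hspace{-2.55em}\phantom{\R_{4\bar8\bar9}}\hspace{0em}
\R_{\bar4\bar8\bar9}\R_{489})\,
\T_{35\bar579\bar9}\,
(\R_{\bar2\bar69}\R_{26\bar9})
(\R_{2\bar58}\R_{\bar25\bar8})\,
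\T_{16\bar678\bar8}\,
\T_{12\bar234\bar4}\,
(\R_{456}\R_{\bar4\bar5\bar6}).
\label{W}
\end{align}
That is, $W=\R_{\bar4\bar8\bar9}\R_{489}V$, where $V$ is the product of the last six factors.

Consider the following array, and let $A_9$, $A_8$, $A_4$ be the products of its rows from left to right.
The inverses of their mirror images are listed alongside.
\begin{align}
\begin{array}{c|ccc}
A_9&\R_{579}&\R_{3\bar59}&\R_{\bar2\bar69}\\[2pt]
A_8&\R_{678}&\R_{2\bar58}&\R_{1\bar68}\\[2pt]
A_4&\R_{456}&\R_{234}&\R_{1\bar24}
\end{array}
\qquad\qquad
\begin{array}{l}
\bar A_9^{-1}=\R_{26\bar9}\R_{35\bar9}\R_{\bar57\bar9},\\[2pt]
\bar A_8^{-1}=\R_{16\bar8}\R_{\bar25\bar8}\R_{\bar67\bar8},\\[2pt]
\bar A_4^{-1}=\R_{12\bar4}\R_{\bar23\bar4}\R_{\bar4\bar5\bar6}.
\end{array}
\label{array}
\end{align}

\begin{lemma}\label{key}
Let $U=\R_{\bar4\bar8\bar9}A_4A_8A_9$.
Then $W=U\bar U^{-1}$, that is, $WP=UPU^{-1}$.
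\end{lemma}

\begin{proof}
We first expand $V$ and move the entries of the array to the left:
\begin{align*}
V&=(\R_{579}\R_{3\bar59}\R_{35\bar9}\R_{\bar57\bar9})
(\R_{\bar2\bar69}\R_{26\bar9})
(\R_{2\bar58}\R_{\bar25\bar8})\\
&\hspace{3em}\times
(\R_{678}\R_{1\bar68}\R_{16\bar8}\R_{\bar67\bar8})
(\R_{234}\R_{1\bar24}\R_{12\bar4}\R_{\bar23\bar4})
(\R_{456}\R_{\bar4\bar5\bar6})\\[3pt]
&=A_9\,\R_{35\bar9}\,
\underline{\R_{\bar57\bar9}\R_{26\bar9}\R_{2\bar58}\R_{678}}\,
\R_{1\bar68}\R_{234}\,
\underline{\R_{\bar25\bar8}\R_{16\bar8}\R_{1\bar24}\R_{456}}\,
\R_{\bar67\bar8}\,\bar A_4^{-1}\\
&=A_9\,\R_{35\bar9}\,
\R_{678}\R_{2\bar58}\R_{26\bar9}\R_{\bar57\bar9}\,
\R_{1\bar68}\R_{234}\,
\R_{456}\R_{1\bar24}\R_{16\bar8}\R_{\bar25\bar8}\,
\R_{\bar67\bar8}\,\bar A_4^{-1}\\
&=A_9A_8\,
\underline{\R_{35\bar9}\R_{26\bar9}\R_{234}\R_{456}}\,
\R_{1\bar24}\R_{\bar57\bar9}\,\bar A_8^{-1}\bar A_4^{-1}\\
&=A_9A_8\,
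\R_{456}\R_{234}\R_{26\bar9}\R_{35\bar9}\,
\R_{1\bar24}\R_{\bar57\bar9}\,\bar A_8^{-1}\bar A_4^{-1}\\
&=A_9A_8A_4\,\bar A_9^{-1}\bar A_8^{-1}\bar A_4^{-1}.
\end{align*}
Since $\R_{456}=\R_{654}$, the underlined products are $\T_{2\bar567\bar98}$, $\T_{1\bar265\bar84}$ and $\T_{2365\bar94}$, and each is reversed in the next line by \eqref{te}.
The other steps only exchange factors with no index in common.

Next, two entries of the array commute unless they share a row or a column.
So $A_9A_8A_4$ is the product of the three columns, each read downward, and $A_4A_8A_9$ is the product of the columns, each read upward.
Passing $\R_{489}$ through a column reverses that column: this is \eqref{te2} with $(a,b,f)=(4,8,9)$ and $(c,d,e)=(5,7,6)$, $(3,\bar5,2)$, $(\bar2,\bar6,1)$ in turn.
Hence $\R_{489}A_9A_8A_4=A_4A_8A_9\R_{489}$.
Finally, $\R_{489}$ has no index in common with $\bar A_4$, $\bar A_8$ or $\bar A_9$, so
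\begin{align*}
W=\R_{\bar4\bar8\bar9}\R_{489}V
=\R_{\bar4\bar8\bar9}A_4A_8A_9\,(\bar A_4\bar A_8\bar A_9)^{-1}\R_{489}
=U\bar U^{-1}.
\tag*{\qedhere}
\end{align*}
\end{proof}

\begin{theorem}\label{main}
Let $\R:X^3\to X^3$ be an involutive and symmetric tetrahedron map.
Then $\R$ is boundarizable, and $\R$ and its boundarization $\J$ satisfy the 3D reflection equation \eqref{re}.
\end{theorem}

\begin{proof}
By Proposition \ref{auto}, $\J$ exists and is an involution, so it suffices to prove $L^2=\id$.
Let $\Phi:X^9\to X^{15}$ be the injection that sets $x_{\bar\imath}=x_i$ for $i=2,4,5,6,8,9$.
Then $P\Phi=\Phi$.

Each of the seven factors of $W$ acts on the image of $\Phi$ as the corresponding factor of $L$.
Indeed, $\T_{ij\bar\jmath kl\bar l}\,\Phi=\Phi\J_{ijkl}$ by \eqref{bd}.
In each bracketed pair, the two maps act on disjoint triples that carry the same values; for instance, $\R_{\bar2\bar69}\R_{26\bar9}\Phi=\Phi\R_{269}$.
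Therefore $\Phi L=W\Phi=WP\Phi$, and Lemma \ref{key} gives
\begin{align*}
\Phi L^2=(WP)^2\Phi=UP^2U^{-1}\Phi=\Phi.
\end{align*}
As $\Phi$ is injective, $L^2=\id$.
\end{proof}

\begin{remark}
The identity of twenty maps in \cite[Lemma 2.12]{Yon21} says that $W=W^{-1}$.
It also follows from Lemma \ref{key}: each of the seven factors of $W$ commutes with $P$, so $W^2=(WP)^2=\id$.
\end{remark}

\section{Examples}\label{sec 3}

Nothing in this section is needed for Theorem \ref{main}.

\subsection{Birational solutions}\label{sec 31}

For $\lambda\geq0$, Sergeev's map \cite{Ser98}
\begin{align*}
\R(x_1,x_2,x_3)=\Bigl(\frac{x_1x_2}{s},\,s,\,\frac{x_2x_3}{s}\Bigr),
\qquad s=x_1+x_3+\lambda x_1x_2x_3,
\end{align*}
is an involutive and symmetric tetrahedron map on the positive reals.
Its boundarization is computed in \cite[Sections 3.1 and 3.2]{Yon21}, where the condition $\T(Y)\subset Y$ is checked by direct calculation.
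By Proposition \ref{auto} this check can be omitted, both here and for any other tetrahedron map.

\subsection{Inhomogeneous solutions}\label{sec 32}

Let $X$ and $Z$ be sets, and let $\R$, $\M$, $\N$ be involutions of $X^3$, $X\times Z\times Z$, $Z\times X\times Z$, respectively.
Assume that $\R$ and $\N$ are symmetric, that $\R$ is a tetrahedron map, and that
\begin{align}
\N_{245}\M_{135}\M_{126}\N_{346}&=\N_{346}\M_{126}\M_{135}\N_{245},
\label{s1}\\
\R_{123}\M_{145}\M_{246}\M_{356}&=\M_{356}\M_{246}\M_{145}\R_{123}.
\label{s2}
\end{align}
The proof of Proposition \ref{auto} applies to the composite \eqref{s1}.
So this composite induces, as in \eqref{bd}, an involution $\K$ of $X\times Z\times X\times Z$.
As before, $\J$ is the boundarization of $\R$.

\begin{theorem}\label{inhom}
Let the components $1,2,3,4,7$ be copies of $X$, and let $5,6,8,9$ be copies of $Z$.
Then
\begin{align*}
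\M_{489}\K_{3579}\M_{269}\M_{258}\K_{1678}\J_{1234}\M_{456}
=
\M_{456}\J_{1234}\K_{1678}\M_{258}\M_{269}\K_{3579}\M_{489}.
\end{align*}
\end{theorem}

\begin{proof}
In Section \ref{sec 25}, let $\bar\imath$ carry the same set as $i$.
Replace each of the twenty factors of $W$ by whichever of $\R$, $\M$, $\N$ acts on the sets named by its indices.
Only the six reversals in Lemma \ref{key} need a new justification.
Each says that a product of four involutions is an involution, a property that survives rotating the factors cyclically or reversing them.
Up to these operations and the symmetry of $\R$ and $\N$, the six products are the left sides of \eqref{s1} and \eqref{s2} with the following labels.
\begin{align*}
\begin{array}{c|c|c}
\text{product}&\text{equation}&\text{labels replacing }1,\dots,6\\ \hline
\rule{0pt}{11pt}
\N_{\bar57\bar9}\M_{26\bar9}\M_{2\bar58}\N_{678}&\eqref{s1}&2,\bar5,6,7,\bar9,8\\
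\M_{\bar25\bar8}\M_{16\bar8}\R_{1\bar24}\M_{456}&\eqref{s2}&4,\bar2,1,5,6,\bar8\\
\M_{35\bar9}\M_{26\bar9}\R_{234}\M_{456}&\eqref{s2}&4,3,2,5,6,\bar9\\
\M_{489}\N_{579}\N_{678}\M_{456}&\eqref{s1}&4,8,5,7,6,9\\
\M_{489}\M_{3\bar59}\M_{2\bar58}\R_{234}&\eqref{s2}&2,3,4,\bar5,8,9\\
\M_{489}\M_{\bar2\bar69}\M_{1\bar68}\R_{1\bar24}&\eqref{s2}&1,\bar2,4,\bar6,8,9
\end{array}
\end{align*}
The proof of Theorem \ref{main} then goes through unchanged.
\end{proof}

For $X=\mathbb{Z}_{\geq0}$, $Z=\{0,1\}$ and the maps of \cite[Section 3.3]{Yon21}, this is \cite[Theorem 3.8]{Yon21}, a solution first found in \cite{Yon20}.

\medskip
\noindent\textbf{Correction to display \eqref{W}.}
The first bracket of that display contains a stray symbol $\R_{4\bar8\bar9}$, which is not a factor of $W$.
The definition used throughout is
\begin{align*}
W=(\R_{\bar4\bar8\bar9}\R_{489})\,
\T_{35\bar579\bar9}\,
(\R_{\bar2\bar69}\R_{26\bar9})
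(\R_{2\bar58}\R_{\bar25\bar8})\,
\T_{16\bar678\bar8}\,
\T_{12\bar234\bar4}\,
(\R_{456}\R_{\bar4\bar5\bar6}).
\end{align*}

\end{document}
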